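\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lev}{lev}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Zariski Closures and Product Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every product $\Delta_1\cdots\Delta_k$ of finitely generated subgroups of a free group, a surface group, a limit group or a finitely generated Kleinian group is closed in the Zariski topology of a faithful integral representation. The same holds for products of convex-cocompact subgroups of a virtually compact special group. Earlier results of this kind concern a single subgroup. As a corollary, the finite quotients in the Ribes--Zalesskii theorem, and in its extensions to these groups, can be taken of polynomial size.
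\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A finite dimensional representation $\rho\colon\Gamma\to\GL(V)$ of a finitely generated group pulls the Zariski topology back to $\Gamma$. By an argument of Mal'cev \cite{Mal}, a subset that is closed in this topology is \textbf{separable}, that is, closed in the profinite topology. Louder, McReynolds and Patel \cite{LMP} refined the subgroup separability of free and surface groups by showing that each finitely generated subgroup is Zariski closed for a suitable faithful $\rho$.

Free groups have a stronger separability property. Ribes and Zalesskii \cite{RZ} proved that every product $\Delta_1\cdots\Delta_k$ of finitely generated subgroups is separable, and Minasyan and Mineh \cite{MM} extended this to limit groups and Kleinian groups. Our main result is the Zariski refinement of these theorems.

\begin{thm}\label{T:Main}
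Let $\Gamma$ be a limit group or a finitely generated Kleinian group, for example a free group or the fundamental group of a closed hyperbolic surface. Let $\Delta_1,\dots,\Delta_k$ be finitely generated subgroups and $S=\Delta_1\cdots\Delta_k$. Then there are a faithful representation $\rho\colon\Gamma\to\GL(n,\Z)$ and an integral linear form $\ell$ on the $n\times n$ matrices such that
\[ S=\{\gamma\in\Gamma : \ell(\rho(\gamma))=0\}. \]
In particular $\overline{\rho(S)}\cap\rho(\Gamma)=\rho(S)$, where the bar denotes Zariski closure.
\end{thm}

Our second result needs no hyperbolicity. A group acting properly and cocompactly on a CAT(0) cube complex is \textbf{virtually compact special} if a finite index subgroup acts freely with special quotient \cite{HW}. A subgroup is \textbf{convex-cocompact} if it acts cocompactly on a convex subcomplex.

\begin{thm}\label{T:Special}
The conclusion of Theorem \ref{T:Main} also holds when $\Gamma$ is virtually compact special and $\Delta_1,\dots,\Delta_k$ are convex-cocompact.
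\end{thm}

This applies to word quasiconvex subgroups of right-angled Artin and Coxeter groups and, by \cite{Agol,HW}, to quasiconvex subgroups of cubulated hyperbolic groups. Theorem \ref{T:Main} is not a special case, since a subgroup that meets a cusp in a diagonal direction need not be convex-cocompact.

\begin{cor}\label{C:Effective}
Let $\Gamma$ and $S$ be as in Theorem \ref{T:Main} or \ref{T:Special}, and let $\norm{\cdot}$ be the norm given by a finite generating set. There are constants $C,n$ such that for each $\gamma\in\Gamma-S$ there are a prime $p\le C\norm{\gamma}$ and a homomorphism $\varphi\colon\Gamma\to\GL(n,\mathbf{F}_p)$ with $\varphi(\gamma)\notin\varphi(S)$. Thus $\gamma$ is separated from $S$ in a quotient of order at most $(C\norm{\gamma})^{n^2}$.
\end{cor}

The \textbf{rational} subsets of $\Gamma$ are those obtained from finite sets by finite unions, products, and generation of submonoids. For them, a single representation computes the profinite closure.

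\begin{cor}\label{C:Rational}
Let $\Gamma$ be as in Theorem \ref{T:Main} and let $R\subset\Gamma$ be rational. There is a faithful representation $\Gamma\to\GL(n,\Z)$ for which the Zariski closure of $R$ in $\Gamma$ equals its profinite closure. In particular, $R$ is separable if and only if it is Zariski closed for some finite dimensional representation.
\end{cor}

The closest earlier work concerns $k=1$. After \cite{LMP}, Zariski closedness and polynomial bounds were obtained by Brown and Kharlampovich \cite{BK} for limit groups, and by Kharlampovich and Vdovina \cite{KV} for word quasiconvex subgroups of virtually special groups. The latter answered a question in \cite{LMP}. These proofs realize the subgroup as the set on which two representations of a finite index subgroup agree. Such a set is always a subgroup, so products need a different construction. For $k\ge2$ we know of no earlier result of this kind, even in free groups. The products in Theorem \ref{T:Special} were proved separable by Shepherd \cite{Sh}, following Minasyan \cite{Min} in the hyperbolic case. The constructive proof of the Ribes--Zalesskii theorem by Auinger and Steinberg \cite{AS} builds its quotient by iterated extensions, each exponentially larger than the last.

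In \S\ref{S:Coefficients} we construct matrix coefficients of a right-angled Artin group that detect subwords of reduced words. They are a right-angled form of the functions of Kostant and Kumar \cite{KK} that detect the Bruhat order, written using the positive formula of Andersen--Jantzen--Soergel \cite{AJS} and Billey \cite{Bi}. In \S\ref{S:MainProof} and \S\ref{S:SpecialProof} we map $\Gamma$ to a right-angled Artin group by recording the walls that a path crosses in a finite cover, as Haglund and Wise do \cite{HW}. We then show that in a deep enough cover these coefficients cut out $S$. This step uses the separability theorems of \cite{MM} and \cite{Sh}, which we do not reprove.

\section{Preliminaries}\label{S:Prelim}

Throughout, $\Lambda,\Lambda_0,\Lambda_1,\Lambda_2$ denote normal subgroups of finite index.

\medskip
\paragraph{\textbf{Matrix coefficients.}}
A function $f\colon\Gamma\to\Z$ is a \textbf{coefficient} if its translates $\gamma\mapsto f(x\gamma)$ span a finite dimensional vector space. The integer valued functions in that space form an invariant lattice. Hence the coefficients are exactly the functions $\ell\circ\rho$ with $\rho\colon\Gamma\to\GL(n,\Z)$ a representation and $\ell$ an integral linear form. They form a ring. A subset of $\Gamma$ is \textbf{algebraic} if it is the zero set of a coefficient.

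\begin{lemma}\label{L:Basic}
Algebraic sets are preserved by finite unions and intersections, by left and right translations, and by preimages under homomorphisms. An algebraic subset of $\Lambda$ is algebraic in $\Gamma$. If $S$ and $\{1\}$ are algebraic in $\Gamma$, then $S$ satisfies the conclusion of Theorem \ref{T:Main}.
\end{lemma}

\begin{proof}
Use products for unions and sums of squares for intersections. Translates and pullbacks of coefficients are coefficients. A coefficient of $\Lambda$, extended by zero, is a coefficient of the induced representation; add to it the indicator function of $\Gamma-\Lambda$. Finally, a representation with a coefficient that vanishes only at $1$ is faithful, and we may add it as a direct summand.
\end{proof}

Since the trivial subgroup is allowed in both theorems, it is enough to prove that $S$ is algebraic. Splitting each $\Delta_i$ into cosets of $\Delta_i\cap\Lambda$ gives a finite union
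\begin{equation}\label{E:FiniteIndex}
\Delta_1\cdots\Delta_k=\bigcup x\,\Delta_1'\cdots\Delta_k',\qquad \text{each }\Delta_i'\text{ a $\Gamma$--conjugate of }\Delta_i\cap\Lambda .
\end{equation}
So we are free to replace $\Gamma$ by a subgroup of finite index.

\medskip
\paragraph{\textbf{Separability.}}
Subsets $Z,Z'$ \textbf{meet mod $\Lambda$} if $Z\cap\Lambda Z'\ne\emptyset$. If $Z^{-1}Z'$ is separable, there is $\Lambda$ such that $Z$ and $Z'$ meet provided they meet mod $\Lambda$. We use the following two results. They also apply to products of cosets, which are translates of products of conjugate subgroups.

\begin{thm}[{Minasyan--Mineh \cite[Thm.~2.2]{MM}}]\label{T:MM}
In a limit group or a finitely generated Kleinian group, every product of finitely many finitely generated subgroups is separable.
\end{thm}

\begin{thm}[{Shepherd \cite[Thm.~1.1]{Sh}}]\label{T:Sh}
In a virtually compact special group, every product of finitely many convex-cocompact subgroups is separable.
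\end{thm}

\paragraph{\textbf{Right-angled Artin groups.}}
Let $G$ be a right-angled Artin group with finite standard generating set $I$. Two generators are \textbf{adjacent} if they are distinct and commute. For $T\subset I$, write $G_T=\langle T\rangle$, and let $T^\perp$ be the set of generators adjacent to every element of $T$.

A word is reduced, that is, of minimal length, unless it has a subword $t^{\eps}wt^{-\eps}$ with $t\in I$, $\eps=\pm1$ and $w$ a word in $t^\perp$. Two reduced words for $g$ differ by swaps of neighboring letters with adjacent generators. The set of generators occurring in them is $\supp g$. The Cayley graph of $G$ is the 1--skeleton of a CAT(0) cube complex. The hyperplane dual to the edge $(x,xt^\eps)$ has label $t$, and its dual edges are the $(x',x't^\eps)$ with $x'\in xG_{t^\perp}$. Hyperplanes that cross have adjacent labels.

\section{Coefficients that detect subwords}\label{S:Coefficients}

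\begin{prop}\label{P:Standard}
For any $T_1,\dots,T_k\subset I$, the product $G_{T_1}\cdots G_{T_k}$ is algebraic in $G$.
\end{prop}

A \textbf{chain} is a sequence $\mathbf a=(a_1,\dots,a_m)$ in $I$ whose consecutive terms are distinct and not adjacent. A word \textbf{contains} $\mathbf a$ if $a_1^{\pm1},\dots,a_m^{\pm1}$ occur in it in this order, not necessarily consecutively.

\begin{lemma}\label{L:Chain}
For each chain $\mathbf a$ there is a coefficient $f_{\mathbf a}\ge0$ with the following properties. If some word for $g$ does not contain $\mathbf a$, then $f_{\mathbf a}(g)=0$. If a reduced word for $g$ contains $\mathbf a$, then $f_{\mathbf a}(g)>0$.
\end{lemma}

\begin{proof}
Let $W$ be the right-angled Coxeter group on generators $s_a,s_a'$ for $a\in I$, in which two distinct generators commute exactly when their subscripts are adjacent. The map $a\mapsto s_as_a'$ is a homomorphism $G\to W$ that takes reduced words to reduced words. The geometric representation of $W$ preserves the lattice $V$ spanned by the simple roots, so $G$ acts on $V$. Let $\alpha_a$ be the simple root of $s_a$. It is fixed by every generator of $G$ adjacent to $a$. Let $h\colon V\to\Z$ take the value $1$ on every simple root.

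Suppose that the $p$-th letter of a word $w$ is $a^\eps$, and that the preceding letters have product $x$. Set
\[ \beta_p=x\alpha_a\quad\text{if }\eps=1,\qquad \beta_p=-xa^{-1}\alpha_a=xs_a'\alpha_a\quad\text{if }\eps=-1. \]
In both cases $\beta_p$ is the image of $\alpha_a$ under the prefix of the $W$--word that precedes the corresponding letter $s_a$. If $w$ is reduced, then $\beta_p$ is therefore a positive root \cite[\S5.4]{Hum}, and $h(\beta_p)>0$. Define
\[ F_{\mathbf a}(w)=\sum\beta_{p_1}\otimes\cdots\otimes\beta_{p_m}\in V^{\otimes m}, \]
summing over all $p_1<\dots<p_m$ such that the letter in position $p_i$ is $a_i^{\pm1}$.

This depends only on the element represented by $w$. Indeed, no term uses both letters of a subword $a^\eps a^{-\eps}$, because consecutive terms of a chain are distinct. These two letters have opposite vectors $\beta$, so the terms that use one of them cancel in pairs. Likewise no term uses two neighboring letters with adjacent generators, and swapping such letters does not change their vectors.

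Concatenating words gives
\[ F_{\mathbf a}(xg)=\sum_{i=0}^mF_{(a_1,\dots,a_i)}(x)\otimes xF_{(a_{i+1},\dots,a_m)}(g), \]
where the empty chain contributes $1$. Thus all translates of $f_{\mathbf a}=h^{\otimes m}\circ F_{\mathbf a}$ lie in the span of the coordinates of the finitely many functions $F_{(a_{i+1},\dots,a_m)}$. So $f_{\mathbf a}$ is a coefficient, and the stated properties follow from its definition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Standard}]
Call a chain $(a_1,\dots,a_m)$ \emph{bad} if there are no indices $i_1\le\dots\le i_m$ with $a_l\in T_{i_l}$ for all $l$. Let $f$ be the sum of the $f_{\mathbf a}$ over the bad chains of length at most $k|I|+1$. Every element of $G_{T_1}\cdots G_{T_k}$ has a word containing no bad chain, so $f$ vanishes on the product.

Now take a reduced word for an element $g$ outside the product. Say that a letter \emph{depends on} an earlier letter if their generators are not adjacent; this includes the case of equal generators. From left to right, give a letter $a^{\pm1}$ the least level $i$ such that $a\in T_i$ and $i$ is at least the level of every letter on which it depends. If every letter received a level, then sorting the letters stably by level would swap only letters with adjacent generators, and $g$ would lie in the product. So there is a first letter that receives no level.

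Starting from this letter, pass repeatedly to a letter of highest level among those on which the current letter depends, for as long as there is one. Read from left to right, the letters visited form a sequence in which consecutive generators are not adjacent. Each level in it is the least one available after its predecessor, and none is available for the last term. If a generator occurs twice with the same level, delete the terms after the first occurrence, up to and including the second. This preserves the properties just listed. When no such repetition is left, the sequence has at most $k|I|+1$ terms. Its consecutive generators are distinct, since equal ones would have equal levels. It is therefore a chain, and it is bad because the levels were chosen greedily. Hence $f(g)>0$.
\end{proof}

We apply the proposition in the following form.

\begin{cor}\label{C:Criterion}
Let $\Phi\colon\Gamma\to G$ be a map with $\Phi(\lambda x)=\Phi(\lambda)\Phi(x)$ for all $\lambda\in\Lambda$ and $x\in\Gamma$, and let $S\subset\Gamma$. Suppose that for every $s\in S$ there are $E_1,\dots,E_k\subset I$ such that
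\[ s\in\{\gamma\in\Lambda s:\Phi(\gamma)\in G_{E_1}\cdots G_{E_k}\}\subset S. \]
Then $S$ is algebraic.
\end{cor}

\begin{proof}
Only finitely many sets have the displayed form. Each is a translate of the preimage of $G_{E_1}\cdots G_{E_k}\Phi(s)^{-1}$ under the homomorphism $\Phi|_\Lambda$. Apply Proposition \ref{P:Standard} and Lemma \ref{L:Basic}.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:MainProof}

We deduce the theorem from a statement about relatively hyperbolic groups. See \cite{Hr,Os1} for background.

\begin{prop}\label{P:RelHyp}
Let $\Gamma$ be torsion-free and hyperbolic relative to a finite collection $\cA$ of finitely generated free abelian subgroups. Suppose that:
\begin{enumerate}
\item[(a)] $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex;
\item[(b)] products of relatively quasiconvex subgroups are separable;
\item[(c)] for each $A\in\cA$ and each epimorphism $\chi\colon A\to\Z$, there are a finite index normal subgroup $\Gamma_\chi$ and a homomorphism $\hat\chi\colon\Gamma_\chi\to\Z$ agreeing with $\chi$ on $A\cap\Gamma_\chi$, such that all finitely generated subgroups of $\ker\hat\chi$ are relatively quasiconvex.
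\end{enumerate}
Then every product of relatively quasiconvex subgroups is algebraic.
\end{prop}

In this setting relatively quasiconvex subgroups are finitely generated \cite{Hr}. They are preserved by conjugation and commensurability.

\begin{proof}[Proof of Theorem \ref{T:Main}, assuming Proposition \ref{P:RelHyp}]
A limit group is hyperbolic relative to its maximal noncyclic abelian subgroups, and all of its finitely generated subgroups are relatively quasiconvex \cite{Da}. It is virtually compact special \cite{Wise}, so (a) holds after passing to a finite index subgroup. Theorem \ref{T:MM} gives (b). Each $A\in\cA$ is a retract of a finite index subgroup \cite{Wil}, which gives (c).

A finitely generated Kleinian group has a finite index subgroup that embeds in the fundamental group of an orientable hyperbolic 3--manifold of finite volume; see the proof of \cite[Thm.~2.2]{MM}. By Lemma \ref{L:Basic} we may assume that $\Gamma$ is such a fundamental group. It is hyperbolic relative to its cusp subgroups, and by \cite{Agol,Wise} we may assume (a). Again Theorem \ref{T:MM} gives (b). By tameness and the covering theorem (see \cite[Ch.~4]{AFW}), a finitely generated subgroup $\Delta$ is either geometrically finite, equivalently relatively quasiconvex \cite{Hr}, or a virtual fiber. In the second case $\Delta$ contains no $\Z^2$, and $\Delta\cap\Lambda$ is the kernel of an epimorphism $\Lambda\to\Z$ for some $\Lambda$.

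If some $\Delta_i$ is a virtual fiber, use this $\Lambda$ in \eqref{E:FiniteIndex}. Each product $\Delta_1'\cdots\Delta_k'$ is then the preimage of a subgroup of $\Z$ under a homomorphism $\Lambda\to\Z$, and so is algebraic.

It remains to check (c). Choose $x\notin A$. By ping-pong, $A$ has a finite index subgroup $A_0$ such that $A_0$ and $xA_0x^{-1}$ generate their free product. This free product contains $\Z^2$, so it is geometrically finite, and hence a retract of a finite index subgroup \cite{CDW}. Follow the retraction by the homomorphism that equals $\chi$ on $A_0$ and kills the other factor, and restrict to a normal core. The result $\hat\chi$ is nonzero, so its kernel would be commensurable with any virtual fiber it contained. But its kernel contains $\Z^2$. So (c) holds.
\end{proof}

For the rest of this section, $\Gamma$ is as in Proposition \ref{P:RelHyp} and $\Delta_1,\dots,\Delta_k$ are relatively quasiconvex.

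\subsection{Relative geodesics}

Fix a finite symmetric generating set that contains generators of each $A\in\cA$. All distances are measured in its word metric $d$. Choose $r$ so that the relations of length at most $r$ present $\Gamma$. The relative Cayley graph has an extra \emph{peripheral} edge from $v$ to $va$ for each nontrivial $a\in A\in\cA$, and its geodesics are the \emph{relative geodesics}. The \textbf{trace} of such a peripheral edge is the coset $vA$. The trace of any other edge is its pair of endpoints. We use three standard facts.

\begin{enumerate}
\item[(R1)] In a triangle of relative geodesics, each vertex on one side is uniformly close to a vertex on another side \cite[Thm.~3.26]{Os1}. Consequently, if $Z$ is a finite union of cosets $Lc$ of a relatively quasiconvex subgroup $L$, then the vertices of relative geodesics with ends in $Z$ stay within a bounded distance of $Z$.
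\item[(R2)] Let $x$ be a vertex of a relative geodesic. Let $p$ lie in the trace of an edge before $x$, and $q$ in the trace of an edge after $x$. Then $x$ is uniformly close to a vertex of any relative geodesic from $p$ to $q$. Indeed, changing the outer ends of these two edges gives a $(1,2)$--quasigeodesic without backtracking from $p$ through $x$ to $q$, and \cite[Prop.~3.15]{Os1} applies.
\item[(R3)] For each $A\in\cA$ there are an $A$--equivariant map $\pi\colon\Gamma\to A$ fixing $A$ and a constant $\kappa$ with this property. If $d(\pi z,\pi z')>\kappa$, then every relative geodesic from $z$ to $z'$ has vertices in $A$ within $\kappa$ of $\pi z$ and of $\pi z'$. For this, let $\pi z$ be a relatively nearest point of $A$, and use the bound on isolated components of geodesic polygons \cite[Prop.~3.2]{Os2}.
\end{enumerate}

Let $C_j^0$ be a metric neighborhood of $\Delta_j$ that is connected in the Cayley graph. By (R1) there is $\sigma$ such that every vertex of a relative geodesic with ends in $C_j^0$ lies in some $\Delta_jy$ with $\norm y\le\sigma$. For $A\in\cA$ put
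\[ A(j,y)=A\cap y^{-1}\Delta_jy, \]
and let $\mathcal B_A$ be the finite set of all sums of subgroups $A(j,y)$ with $\norm y\le\sigma$, including the trivial sum. Choose a finite set $\Xi_A=-\Xi_A$ of epimorphisms $A\to\Z$ such that each $B\in\mathcal B_A$ has finite index in the common kernel of those $\chi\in\Xi_A$ that vanish on $B$.

\subsection{Walls}

A \emph{cocycle} is the coboundary $\omega$ of a function $\Gamma\to\Z$, regarded as a function on the oriented edges of the Cayley graph. We write $\omega(v,x)$ for its sum along any path from $v$ to $x$. A \textbf{wall} is a nonzero cocycle whose stabilizer is relatively quasiconvex and has finitely many orbits on its support. Its \textbf{carrier} $N(\omega)$ is the $r$--neighborhood of its support. We use walls of two kinds.

First, fix a vertex $o$ of the cube complex in (a). A half-space $\mathfrak h$ gives the coboundary of $\gamma\mapsto\mathbf 1_{\mathfrak h}(\gamma o)$. If this is nonzero it is a wall, since hyperplane stabilizers are undistorted and hence relatively quasiconvex \cite[Thm.~1.5]{Hr}. Boundedly many half-spaces give the same wall. So the number of these walls with $\omega(v,x)\ne0$ tends to infinity with $d(v,x)$.

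Second, let $\chi\in\Xi_A$. Choose $\phi\colon\Gamma\to\Z$ with $\phi|_A=\chi$ and $\phi(\lambda x)=\hat\chi(\lambda)+\phi(x)$ for $\lambda\in\Gamma_\chi$. This function is Lipschitz. Let $\theta_i$ be the coboundary of the indicator function of $\{\phi>i\}$. Then $\lambda\theta_0=\theta_{\hat\chi(\lambda)}$, and $\ker\hat\chi$ has finitely many orbits on the support of $\theta_0$. Divide the support of each $\theta_i$ into \emph{components}, by joining edges at distance at most $r'$. Take $r'\ge r$ so large that, for every $i$, the edges of the support with both ends in $A$ lie in one component. This is possible because these sets of edges are $A$--translates of one another, and each is at finite Hausdorff distance from the finitely generated group $\ker\chi$.

Let $\omega_\chi$ be the restriction of $\theta_0$ to the component that contains its edges in $A$. It sums to zero on loops of length at most $r$, so it is a cocycle. The stabilizer of this component in $\ker\hat\chi$ has finitely many orbits on it, and is therefore finitely generated. By (c), $\omega_\chi$ is a wall. Fix $a_\chi\in A$ with $\chi(a_\chi)=1$ and put
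\[ \omega_{v,\chi,i}=va_\chi^i\,\omega_\chi\qquad(v\in\Gamma,\ i\in\Z). \]
For fixed $v$ and $\chi$ these walls are distinct, as their restrictions to $vA$ are.

Let $\cW$ consist of all $\Gamma$--translates of the walls of both kinds; from now on, walls belong to $\cW$. There are finitely many orbits of walls, so each ball meets only finitely many carriers.

\begin{lemma}\label{L:CuspWalls}
\leavevmode
\begin{enumerate}
\item Suppose that $\Lambda\le\Gamma_\chi$, $u\in A$ and $0\le i<\chi(u)$. Then the sum of $\omega(v,vu)$ over the walls $\omega$ in the $\Lambda$--orbit of $\omega_{v,\chi,i}$ is positive.
\item There is a constant $K$ with the following property. If a translate $cC_j^0$ meets the carriers of both $\omega_{v,\chi,i}$ and $\omega_{v,\chi,i'}$, where $|i-i'|\ge K$, then there is $y$ with $\norm y\le\sigma$ such that $c\Delta_jy$ meets $vA$ and $\chi$ is nonzero on $A(j,y)$.
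\end{enumerate}
\end{lemma}

\begin{proof}
We may take $v=1$. For (1), the orbit consists of the walls $a_\chi^i\lambda\omega_\chi$ with $\lambda\in\Lambda$. The restriction of such a wall to $A$ is either zero or the restriction of $\theta_{i+\hat\chi(\lambda)}$. So each contributes $0$ or $1$, and the wall with $\lambda=1$ contributes $1$.

For (2), apply (R3) to $z\in N(\omega_\chi)$ and a fixed point of $N(\omega_\chi)\cap A$. With (R1), this shows that $\pi z$ is at bounded distance from $N(\omega_\chi)$, on which $\phi$ is bounded. So $\chi(\pi z)$ is bounded. By equivariance, $\chi(\pi z)-i$ is bounded on the carrier of $\omega_{1,\chi,i}$, independently of $i$. Now apply (R3) to the two given points of $cC_j^0$. If $K$ is large, we get $p\in A\cap c\Delta_jy$ and $q\in A\cap c\Delta_jy'$, with $\norm y,\norm{y'}\le\sigma$ and $|\chi(p^{-1}q)|$ as large as we please. The element $p^{-1}q$ lies in $A\cap y^{-1}\Delta_jy'$, which is a coset of $A(j,y)$. There are finitely many such cosets, so for large $K$ the map $\chi$ cannot be constant on this one.
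\end{proof}

\subsection{Routes}

A \textbf{piece} is a carrier, a translate of some $C_j^0$, or a trace. There are finitely many orbits of pieces, and each piece is a finite union of orbits of its stabilizer, which is relatively quasiconvex. Adapting a term from \cite{Sh}, we call a sequence of pieces a \textbf{route} if consecutive pieces meet, and a \textbf{route mod $\Lambda$} if they meet mod $\Lambda$.

By (R1) and (R2), there is a constant $D$ for which the following holds.
\begin{enumerate}
\item[(R4)] Let $x$ be a vertex of a relative geodesic, and let $Z^-$ and $Z^+$ be the traces of an edge before $x$ and an edge after $x$. Let $Z^-,Z_1,\dots,Z_m,Z^+$ be a route, where $1\le m\le k+2$ and each $Z_i$ is a carrier or a translate of some $C_j^0$. Then some $Z_i$ comes within $D$ of $x$.
\end{enumerate}

The next lemma is a geometric form of product separability.

\begin{lemma}\label{L:Fill}
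Given $m\ge 2$, $R$ and $\Lambda_1$, there is $\Lambda\le\Lambda_1$ with the following property. If $Z_1,\dots,Z_m$ is a route mod $\Lambda$, and $Z_1$ and $Z_m$ meet a common ball of radius $R$, then $\lambda_1Z_1,\dots,\lambda_mZ_m$ is a route for some $\lambda_i\in\Lambda_1$ with $\lambda_1=\lambda_m=1$.
\end{lemma}

\begin{proof}
Translating the pieces by elements of $\Lambda$, we get a route $Z_1'=Z_1,Z_2',\dots,Z_m'=\lambda Z_m$. Choose $z_0\in Z_1$ and $z\in Z_m$ with $d(z_0,z)\le2R$. Choose $z_i\in Z_i'\cap Z_{i+1}'$ for $0<i<m$, and put $z_m=\lambda z$. Let $L_i$ be the stabilizer of $Z_i'$ in $\Lambda_1$, and let $J_i=z_{i-1}^{-1}L_iz_i$. This is an orbit, in the piece $z_{i-1}^{-1}Z_i'$, of that piece's stabilizer in $\Lambda_1$. Only finitely many pieces contain $1$. So $J_i$ belongs to a finite list of cosets of relatively quasiconvex subgroups, and the list does not depend on $\Lambda$.

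By (b), we can choose $\Lambda$ so that an element of norm at most $2R$ which lies in a product of $m$ such cosets mod $\Lambda$ lies in that product. Since $z_0^{-1}z_m\in J_1\cdots J_m$, we get $z_0^{-1}z\in J_1\cdots J_m$. That is, $\mu_1\cdots\mu_m\lambda=1$ for some $\mu_i\in L_i$. The pieces $\mu_1\cdots\mu_{i-1}Z_i'$ form the required route.
\end{proof}

\subsection{Choice of a finite cover}

Let $N_0$ bound the number of walls whose carrier meets a given ball of radius $D$, and put $M_0=3N_0+kK+1$. Choose $M\ge1$ so large that:
\begin{itemize}
\item if $d(v,x)>M$, then at least $M_0$ walls have $\omega(v,x)\ne0$;
\item if $u\in A\in\cA$ and $\norm u>M$, then $\chi(u)\ge M_0$ for some $\chi\in\Xi_A$.
\end{itemize}
Choose $R\ge3M$ so that the ball of radius $R$ about $v$ meets the carrier of $\omega_{v,\chi,i}$ whenever $0\le i<M_0$. By the choice of $\Xi_A$, there is a finite set $U_A\subset A$ such that, for $B\in\mathcal B_A$ and $u\in A$,
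\begin{equation}\label{E:U}
|\chi(u)|<M_0\text{ for all }\chi\in\Xi_A\text{ vanishing on }B\quad\Longrightarrow\quad u\in U_AB.
\end{equation}

A \textbf{state} is a pair $\tau=(j,y)$ with $1\le j\le k$ and $\norm y\le D+\sigma+M$; we call $j$ its index. For states $\tau=(j,y)$ and $\tau'=(j',y')$ with $j\le j'$, put
\[ T(\tau,\tau')=y^{-1}\Delta_j\Delta_{j+1}\cdots\Delta_{j'}y'. \]
Note that $T(\tau,\tau')T(\tau',\tau'')=T(\tau,\tau'')$. There are finitely many such sets $T$, and they are separable by (b). So are the sets
\[ T_B=\{u\in A:uB\subset T\}=A\cap\bigcap_{b\in B}Tb^{-1}\qquad(B\in\mathcal B_A). \]
We now choose $\Lambda_2\ge\Lambda_1\ge\Lambda$ in turn, so that the following hold for all $T$, $A$ and $B$.
\begin{enumerate}
\item[(C1)] Every element of $T\Lambda_2$ of norm at most $2M$ lies in $T$, and $U_A\cap T_B\Lambda_2\subset T_B$.
\item[(C2)] $\Lambda_1$ lies in each $\Gamma_\chi$ with $\chi\in\Xi_A$, and $A\cap T\Lambda_1\subset(A\cap T)\Lambda_2$.
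\item[(C3)] Distinct walls whose carriers meet a common ball of radius $R$ lie in distinct $\Lambda_1$--orbits.
\item[(C4)] $\Lambda$ satisfies Lemma \ref{L:Fill} for $R$, $\Lambda_1$ and all $m\le k+4$.
\end{enumerate}
For (C2), use (b) to arrange that each coset of $A\cap\Lambda_2$ in $A$ which misses $T$ also misses it mod $\Lambda_1$. For (C3), note that there are finitely many $\Gamma$--orbits of such pairs of walls, and that wall stabilizers are separable.

Call the $\Lambda$--orbit $[\omega]$ of a wall its \textbf{color}. Let $G$ be the right-angled Artin group generated by the colors, in which distinct colors commute exactly when their carriers meet mod $\Lambda$. To an oriented edge $e$ of the Cayley graph assign the element $\prod_{\omega}[\omega]^{\omega(e)}$ of $G$. The walls that are nonzero somewhere on a loop of length at most $r$ have carriers with a common point. Their colors therefore commute, and the product around the loop is trivial. So multiplying along any path from $1$ to $x$ defines a map $\Phi\colon\Gamma\to G$. It satisfies $\Phi(\lambda x)=\Phi(\lambda)\Phi(x)$ for $\lambda\in\Lambda$, and it takes paths to edge paths in the cube complex of $G$.

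\subsection{Proof of Proposition \ref{P:RelHyp}}

Let $s=s_1\cdots s_k$ with $s_j\in\Delta_j$. Put $c_j=s_1\cdots s_{j-1}$ and $C_j=c_jC_j^0$. Let $E_j$ be the set of colors of walls whose carriers meet $C_j$. Joining $c_j$ to $c_js_j$ inside $C_j$ shows that $\Phi(s)\in G_{E_1}\cdots G_{E_k}$. By Corollary \ref{C:Criterion}, it is enough to prove that every $\gamma\in\Lambda s$ with $\Phi(\gamma)\in G_{E_1}\cdots G_{E_k}$ lies in $\Delta_1\cdots\Delta_k$. Fix such a $\gamma$.

Say that $z\in\Gamma$ \emph{has state} $(j,y)$ if $z\in\Lambda_1c_j\Delta_jy$. If $z,z'$ have states $\tau,\tau'$ with indices $j\le j'$, then
\begin{equation}\label{E:States}
z^{-1}z'\in T(\tau,\tau')\Lambda_1 .
\end{equation}
We will assign states with nondecreasing indices to points along a relative geodesic from $1$ to $\gamma$, and then remove the factor $\Lambda_1$ from \eqref{E:States}.

\medskip
\noindent\emph{Step 1: cutting the geodesic.}
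Fix a relative geodesic from $x_0=1$ to $\gamma$. Let $x_t$ be the first vertex after $x_{t-1}$ with $d(x_{t-1},x_t)>M$. The process stops at some $x_n$ with $d(x_n,\gamma)\le M$. If the ends of the edge arriving at $x_t$ are more than $M$ apart, then the edge is peripheral. In that case let $v_t$ be its initial vertex and call $t$ \emph{peripheral}. Otherwise put $v_t=x_{t-1}$, so that $M<d(v_t,x_t)\le2M$. In both cases $d(x_{t-1},v_t)\le M$. Also put $v_0=1$ and $x_{n+1}=\gamma$. We write $[p,q]$ for the part of the geodesic between vertices $p$ and $q$. When applying $\Phi$, we replace each peripheral edge by a path inside its trace.

For $0\le t\le n$, the traces of the edges of $[v_t,x_{t+1}]$ all meet the ball of radius $3M$ about $x_t$. Hence (C4) and (R4) give the following.
\begin{enumerate}
\item[($*$)] Let $x$ be a vertex of $[v_t,x_{t+1}]$, and let $Z^-,Z^+$ be traces of edges of $[v_t,x_{t+1}]$ before and after $x$. If $Z^-,Z_1,\dots,Z_m,Z^+$ is a route mod $\Lambda$, with the $Z_i$ and $m$ as in (R4), then some $Z_i$ comes within $D$ of $\Lambda_1x$.
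\end{enumerate}

\noindent\emph{Step 2: choosing walls.}
Let $1\le t\le n$. Call a wall \emph{$t$--remote} if its carrier is at distance more than $D$ from $\Lambda_1\{x_{t-1},v_t,x_t\}$. By (C3), among the walls whose carriers meet the ball of radius $R$ about $v_t$, at most $3N_0$ fail to be $t$--remote. We choose a nonempty set $\cW_t$ of $t$--remote walls as follows.

If $t$ is not peripheral, let $\cW_t$ consist of one $t$--remote wall with $\omega(v_t,x_t)\ne0$. By (C3), no other wall of its color is nonzero on a word geodesic from $v_t$ to $x_t$.

Suppose that $t$ is peripheral, with $u=v_t^{-1}x_t\in A$. Consider each $\chi\in\Xi_A$ with $\chi(u)\ge M_0$; there is at least one. Call $j$ \emph{$\chi$--active} if some point of $v_tA$ has a state $(j,y)$ with $\norm y\le\sigma$ and $\chi$ nonzero on $A(j,y)$. Suppose that $\omega_{v_t,\chi,i}$ and $\omega_{v_t,\chi,i'}$ both have colors in $E_j$, where $0\le i,i'<M_0$. By (C4), some $\Lambda_1$--translate of $C_j$ meets both carriers. By Lemma \ref{L:CuspWalls}(2), either $|i-i'|<K$ or $j$ is $\chi$--active. So each inactive $j$ accounts for at most $K$ values of $i$. Since $M_0>3N_0+kK$, some $\omega_{v_t,\chi,i}$ with $0\le i<M_0$ is $t$--remote and has its color in $E_j$ only for $\chi$--active $j$. Let $\cW_t$ consist of one such wall for each $\chi$.

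In both cases, the color of each $\omega\in\cW_t$ has nonzero exponent sum in $\Phi(v_t)^{-1}\Phi(x_t)$. In the peripheral case this is Lemma \ref{L:CuspWalls}(1). So we may choose a hyperplane $H_\omega$ of $G$, with label $[\omega]$, that separates $\Phi(v_t)$ from $\Phi(x_t)$. Let $H_\omega^+$ be the half-space containing $\Phi(x_t)$. We treat the sets $\cW_t$ as disjoint.

\medskip
\noindent\emph{Step 3: the hyperplanes are nested.}
Let $\omega\in\cW_t$. Its carrier meets, mod $\Lambda$, the trace of an edge of $[v_t,x_t]$. Apply ($*$) at the vertices $v_t$ and $x_t$. Since $\omega$ is $t$--remote, its carrier does not meet, mod $\Lambda$, the trace of any edge of $[v_{t-1},v_t]$ or of $[x_t,x_{t+1}]$. So the images of these two paths do not cross $H_\omega$.

Now let $\omega'\in\cW_{t+1}$. Both carriers are more than $D$ from $\Lambda_1x_t$, so by ($*$) they do not meet mod $\Lambda$. The two colors are thus distinct and not adjacent, and $H_\omega$, $H_{\omega'}$ are disjoint. The image of $[x_t,x_{t+1}]$ crosses $H_{\omega'}$ but not $H_\omega$, so $H_{\omega'}$ lies in $H_\omega^+$. The image of $[v_t,v_{t+1}]$ crosses $H_\omega$ but not $H_{\omega'}$, so $H_\omega$ lies outside $H_{\omega'}^+$. Therefore $H_{\omega'}^+\subset H_\omega^+$.

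By the first paragraph, $1\notin H_\omega^+$ for $\omega\in\cW_1$, and $\Phi(\gamma)\in H_\omega^+$ for $\omega\in\cW_n$. By nesting, every $H_\omega^+$ contains $\Phi(\gamma)$ and not $1$. By hypothesis there is a path from $1$ to $\Phi(\gamma)$ made of $k$ subpaths, the $j$-th having labels in $E_j$. Let $\lev(\omega)$ be the number of the subpath during which it first enters $H_\omega^+$. Then
\[ [\omega]\in E_{\lev(\omega)},\qquad \lev(\omega)\le\lev(\omega')\quad(\omega\in\cW_t,\ \omega'\in\cW_{t+1}). \]

\noindent\emph{Step 4: assigning states.}
The point $x_0$ has state $(1,1)$, and $\gamma$ has state $(k,1)$. Put $j_0=1$. If $n\ge1$, then $x_n$ has a state of index $j_n=k$, since $d(x_n,\gamma)\le M$. For $1\le t<n$, take $\omega\in\cW_t$ of greatest level $i$ and $\omega'\in\cW_{t+1}$ of least level $l$. Then $i\le l$, and
\[ Z^-,\ N(\omega),\ C_i,\ \dots,\ C_l,\ N(\omega'),\ Z^+ \]
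is a route mod $\Lambda$, for suitable traces $Z^-$ in $[v_t,x_t]$ and $Z^+$ in $[v_{t+1},x_{t+1}]$. By ($*$) and remoteness, some $C_{j_t}$ with $i\le j_t\le l$ comes within $D$ of $\Lambda_1x_t$. So $x_t$ has a state $(j_t,y)$ with $\norm y\le D+\sigma$. Finally, for $1\le t\le n$ the point $v_t$ is within $M$ of $x_{t-1}$, so it has a state of index $j_{t-1}$. By construction,
\begin{equation}\label{E:Monotone}
j_{t-1}\le\lev(\omega)\le j_t\qquad(\omega\in\cW_t).
\end{equation}
We have now given states with nondecreasing indices to the sequence $x_0,v_1,x_1,\dots,v_n,x_n,\gamma$.

\medskip
\noindent\emph{Step 5: conclusion.}
We claim that if consecutive terms $z,z'$ of this sequence have been given the states $\tau,\tau'$, then $z^{-1}z'\in T(\tau,\tau')$. Multiplying these relations gives $\gamma\in T((1,1),(k,1))=\Delta_1\cdots\Delta_k$, as required.

If $d(z,z')\le2M$, the claim follows from \eqref{E:States} and (C1). Otherwise $z=v_t$ and $z'=x_t$ with $t$ peripheral. Put $u=z^{-1}z'\in A$ and $T=T(\tau,\tau')$. For each $\chi\in\Xi_A$ with $\chi(u)\ge M_0$, the level $j$ of the wall chosen for $\chi$ is $\chi$--active. This gives a point of $zA$ with a state $(j,y)$ such that $\norm y\le\sigma$ and $\chi$ is nonzero on $A(j,y)$. Let $B\in\mathcal B_A$ be the sum of these subgroups $A(j,y)$. As $\Xi_A=-\Xi_A$, every $\chi\in\Xi_A$ that vanishes on $B$ has $|\chi(u)|<M_0$. By \eqref{E:U}, $u=u_0b$ with $u_0\in U_A$ and $b\in B$.

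Order the points just found by index, and call their states $\tau_1,\dots,\tau_m$. Put $\tau_0=\tau$ and $\tau_{m+1}=\tau'$. By \eqref{E:Monotone}, the indices of $\tau_0,\dots,\tau_{m+1}$ are nondecreasing. All the corresponding points lie in $zA$, so \eqref{E:States} and (C2) give
\[ u\in\Sigma\Lambda_2,\qquad\text{where}\quad\Sigma=\prod_{i=0}^m\bigl(A\cap T(\tau_i,\tau_{i+1})\bigr)\subset T. \]
If $\tau_i=(j,y)$ with $1\le i\le m$, then $A\cap T(\tau_{i-1},\tau_i)$ is invariant under multiplication by $A(j,y)$. Since $A$ is abelian, $\Sigma B=\Sigma$. Hence $\Sigma\subset T_B$ and $u_0\in\Sigma\Lambda_2$. By (C1), $u_0\in T_B$, and so $u\in u_0B\subset T$. \qed

\section{Proof of Theorem \ref{T:Special}}\label{S:SpecialProof}

A compact special cube complex admits a local isometry to the Salvetti complex of a right-angled Artin group $G$ \cite{HW}. This embeds its fundamental group in $G$ and takes convex-cocompact subgroups to convex-cocompact subgroups. By \eqref{E:FiniteIndex} and Lemma \ref{L:Basic}, we may assume that $\Gamma=G$.

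Let $Y$ be a compact cube complex with a local isometry to the Salvetti complex. For vertices $a,b$ of $Y$, the \textbf{path set} $P(a,b)\subset G$ consists of the elements represented by edge paths from $a$ to $b$. If $g\in P(a,b)$, we write $a\cdot g=b$; every reduced word for $g$ then labels such a path. The set $C_a=\bigcup_bP(a,b)$ is convex. The subgroup $P(a,a)$ is convex-cocompact, and each nonempty $P(a,b)$ is a coset of it. Every convex-cocompact subgroup is conjugate to some $P(a,a)$. Singletons and the subgroups $G_T$ are path sets. So are $P(a,b)\cap G_T$ and $P(a,b)\cap\Lambda x$, as one sees from a subcomplex of $Y$ and from a fiber product.

Let $\cP$ be the class of finite unions of finite products of path sets. It is closed under products and inverses, and its members are separable by Theorem \ref{T:Sh}. We will prove that they are algebraic. The first lemma uses the reduction argument familiar from Benois's theorem on free groups \cite{Be}.

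\begin{lemma}\label{L:Benois}
If $R\in\cP$, then $R\cap\Lambda x$ and $R\cap G_T$ belong to $\cP$.
\end{lemma}

\begin{proof}
Assume that $R=P_1\cdots P_k$. For the first statement, split each factor into its intersections with the cosets of $\Lambda$.

For the second, consider the finitely many products $P_1'\cdots P_k'\subset R$ in which $P_i'$ has the form $P(y,y')\cap G_U$, with $y,y'$ vertices of the complex defining $P_i$. Given $g\in R\cap G_T$, choose such a product and an expression $g=s_1\cdots s_k$, $s_i\in P_i'$, of least total length. Write each $s_i$ as a reduced word, and suppose that the concatenation is not reduced. Then for some $i<j$ there are reduced factorizations $s_i=s_i't^\eps$ and $s_j=t^{-\eps}s_j'$, with $s_l\in G_{t^\perp}$ for $i<l<j$. Move the terminal vertex of $P_i'$ and the initial vertex of $P_j'$ along $t^{-\eps}$, and intersect the factors between them with $G_{t^\perp}$. The new product is contained in the old one and gives a shorter expression for $g$, a contradiction. So the concatenation is reduced, and every $s_i$ lies in $G_T$. Intersecting each factor with $G_T$ gives a product from our finite list that contains $g$ and lies in $R\cap G_T$.
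\end{proof}

\begin{lemma}\label{L:NoOsculation}
Given $Y$, there is $\Lambda$ such that the following holds for every vertex $y$. If an edge has an endpoint in $C_y$, and its hyperplane has a $\Lambda$--translate that crosses $C_y$, then the edge lies in $C_y$.
\end{lemma}

\begin{proof}
Fix $y$ and a letter $t^\eps$. Let $R$ be the union of the sets $P(y,y')G_{t^\perp}$ over the $y'$ for which $y'\cdot t^\eps$ is defined. The hyperplane dual to $(x,xt^\eps)$ crosses $C_y$ exactly when $x\in R$. The set $R$ is separable and invariant on the left under $P(y,y)$, which has finitely many orbits on $C_y$. So we can arrange that $C_y\cap\Lambda R=C_y\cap R$. The hyperplane in the statement then crosses $C_y$, and the edge lies in $C_y$ by convexity.
\end{proof}

Say that $g$ \textbf{runs along} a convex set $C$ if every hyperplane separating $1$ from $g$ crosses $C$. Let $T=\supp g$. We use two observations.
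\begin{enumerate}
\item[(G1)] If $v\in G_{T^\perp}$, then the paths that read a reduced word for $g$ from $1$ and from $v$ cross the same hyperplanes.
\item[(G2)] If $g$ runs along $C$, and $v$ is the point of $C$ nearest to $1$, then $v\in G_{T^\perp}$ and $vg\in C$.
\end{enumerate}
To see (G2), note that a hyperplane separating $1$ from $v$ misses $C$, and so separates both $1$ and $g$ from $C$. It therefore crosses every hyperplane separating $1$ from $g$, which gives $v\in G_{T^\perp}$. Then $vg\in C$ by (G1) and convexity.

\begin{lemma}\label{L:RunAlong}
Given $R\in\cP$, a vertex $a$ of $Y$, and $\Lambda_0$, there is $\Lambda\le\Lambda_0$ with the following property. If $u\in R$, and every hyperplane separating $1$ from $g$ has a $\Lambda$--translate that crosses $uC_a$, then $g$ runs along $u'C_a$ for some $u'\in R\cap\Lambda_0u$.
\end{lemma}

\begin{proof}
By induction on $n\le|I|$, and for all $R$ and $\Lambda_0$, we find $\Lambda$ that works when $|\supp g|\le n$. The case $n=0$ is trivial. For the inductive step, shrink $\Lambda_0$ so that it satisfies Lemma \ref{L:NoOsculation}. By Lemma \ref{L:Benois}, we may assume that $R$ lies in one coset of $\Lambda_0$. The finitely many sets
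\[ \bigl(RP(a,y)\cap G_{T^\perp}\bigr)P(y_1,y_2)\qquad(y,y_1,y_2\in Y,\ T\subset I) \]
belong to $\cP$. Choose $\Lambda_1\le\Lambda_0$ so that whenever one of them meets some $G_{t^\perp}$ mod $\Lambda_1$, it meets $G_{t^\perp}$. Let $\Lambda$ be given by the case $n-1$, applied to $R$ and $\Lambda_1$.

Let $|\supp g|=n$. Take a reduced factorization $g=g't^\eps g''$ such that $T=\supp g'$ has $n-1$ elements and $t\notin T$. By induction, after changing $u$ within $R\cap\Lambda_1u$, the element $g'$ runs along $uC_a$. The hypothesis on $g$ still holds with $\Lambda_1$ in place of $\Lambda$. Let $v=uz$ be the point of $uC_a$ nearest to $1$, and let $y=a\cdot z$, so that $uC_a=vC_y$. By (G2), $v$ lies in $V=RP(a,y)\cap G_{T^\perp}$, and $y_1=y\cdot g'$ is defined.

Let $H$ be the hyperplane dual to $(g',g't^\eps)$. Some $\Lambda_1$--translate of $H$ crosses $vC_y$. So there are a vertex $y_2$, with $y_2\cdot t^\eps$ defined, and $z'\in P(y,y_2)$ such that $vz'\in\Lambda_1g'G_{t^\perp}$. As $v$ commutes with $g'$, we get $v(g'^{-1}z')\in\Lambda_1G_{t^\perp}$, where $g'^{-1}z'\in P(y_1,y_2)$. By the choice of $\Lambda_1$, there are $v_1\in V$ and $z_1\in P(y_1,y_2)$ with $v_1z_1\in G_{t^\perp}$.

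Write $v_1\in u'P(a,y)$ with $u'\in R$, so that $u'C_a=v_1C_y$. By (G1), $g'$ runs along this set. The set also contains the edge labelled $t^\eps$ that starts at $v_1g'z_1=g'v_1z_1\in g'G_{t^\perp}$, and this edge is dual to $H$. So $g't^\eps$ runs along $u'C_a$.

By (G2), the point $v'$ of $u'C_a$ nearest to $1$ lies in $G_{(\supp g)^\perp}$. By (G1), the path reading $g$ from $v'$ crosses exactly the hyperplanes that separate $1$ from $g$. Each of these has a $\Lambda_0$--translate crossing $u'C_a$, because $u'\in\Lambda_0u$. By Lemma \ref{L:NoOsculation}, the path never leaves $u'C_a$. Hence $g$ runs along $u'C_a$.
\end{proof}

\begin{prop}\label{P:Factor}
Let $R\in\cP$, and let $P_i=P(a_i,b_i)$ be path sets for $1\le i\le k$. There is $\Lambda$ with the following property. Suppose that $u\in R$, $s_i\in P_i$ and $g_i\in G$ satisfy
\begin{enumerate}
\item $g_1\cdots g_k\in\Lambda us_1\cdots s_k$, and
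\item for each $i$, every hyperplane separating $g_1\cdots g_{i-1}$ from $g_1\cdots g_i$ has a $\Lambda$--translate that crosses $us_1\cdots s_{i-1}C_{a_i}$.
\end{enumerate}
Then $g_1\cdots g_k\in RP_1\cdots P_k$.
\end{prop}

\begin{proof}
We induct on $k$, for all $R$. For $k=0$, the statement is that $1\in\Lambda R$ implies $1\in R$, which holds for suitable $\Lambda$ by separability. For $k\ge1$, choose $\Lambda_0$ that works for $P_2,\dots,P_k$ and for each of the finitely many sets
\[ R'=\bigl(RP(a_1,y)\cap G_{T^\perp}\bigr)P(y',b_1)\in\cP. \]
Let $\Lambda$ be given by Lemma \ref{L:RunAlong} for $R$, $a_1$ and $\Lambda_0$. After changing $u$ within $R\cap\Lambda_0u$, we may assume that $g_1$ runs along $uC_{a_1}$, and that (1) and (2) hold with $\Lambda_0$.

Let $v=uz$ be the point of $uC_{a_1}$ nearest to $1$. Put $y=a_1\cdot z$ and $T=\supp g_1$. By (G2), $v\in G_{T^\perp}$ and $y'=y\cdot g_1$ is defined. For the corresponding set $R'$,
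\[ u'=g_1^{-1}us_1=v\,(g_1^{-1}z^{-1}s_1)\in R'. \]
Translating by $g_1^{-1}$ shows that $u'$, $s_2,\dots,s_k$ and $g_2,\dots,g_k$ satisfy (1) and (2) with $\Lambda_0$. By induction, $g_2\cdots g_k\in R'P_2\cdots P_k$. Finally, $g_1$ commutes with $G_{T^\perp}$, so
\[ g_1R'\subset RP(a_1,y)\,g_1\,P(y',b_1)\subset RP_1. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Special}]
It is enough to show that a product $S=P_1\cdots P_k$ of path sets $P_i=P(a_i,b_i)$ is algebraic. Take $\Lambda$ from Proposition \ref{P:Factor} with $R=\{1\}$. Now let the \emph{color} of a hyperplane be its $\Lambda$--orbit. Let $G'$ be the right-angled Artin group generated by the colors, two colors being adjacent when their labels are adjacent. Replacing each letter $t^\eps$ of a word by $c^\eps$, where $c$ is the color of the hyperplane it crosses, defines a map $\Phi\colon G\to G'$. It satisfies $\Phi(\lambda x)=\Phi(\lambda)\Phi(x)$ for $\lambda\in\Lambda$.

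Let $s=s_1\cdots s_k$ with $s_i\in P_i$, and let $E_i$ be the set of colors of the hyperplanes that cross $s_1\cdots s_{i-1}C_{a_i}$. Then $\Phi(s)\in G'_{E_1}\cdots G'_{E_k}$. Suppose that $\gamma\in\Lambda s$ and that $\Phi(\gamma)$ lies in this product. Cancelling letters, we see that $\Phi(\gamma)$ has a reduced word $w_1\cdots w_k$ with $w_i$ a word in $E_i$.

A reduced word $w$ for $\gamma$ also gives a reduced word for $\Phi(\gamma)$, since forgetting the colors recovers $w$. These two words for $\Phi(\gamma)$ differ by swaps. Each swap can be performed on $w$, and does not change the hyperplanes crossed by the two letters. We obtain a factorization $\gamma=g_1\cdots g_k$ in which the hyperplanes crossed by the $i$-th factor have colors in $E_i$. By Proposition \ref{P:Factor}, $\gamma\in S$. Corollary \ref{C:Criterion} completes the proof.
\end{proof}

\section{Proofs of the corollaries}\label{S:Corollaries}

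\begin{proof}[Proof of Corollary \ref{C:Effective}]
Take $\rho$ and $\ell$ from the theorem. For $\gamma\notin S$ we have $\gamma\ne1$, and $\ell(\rho(\gamma))$ is a nonzero integer of absolute value at most $C_0^{\norm\gamma}$, where $C_0$ is independent of $\gamma$. By Chebyshev's estimate, the product of the primes up to $x$ grows exponentially in $x$. So there is a constant $C$ such that some prime $p\le C\norm\gamma$ does not divide this integer. Let $\varphi$ be the reduction of $\rho$ modulo $p$. The reduction of $\ell$ vanishes on $\varphi(S)$ and not at $\varphi(\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Rational}]
Let $\mathcal C$ be the class of finite unions of sets $x\Delta_1\cdots\Delta_k$ with the $\Delta_i$ finitely generated. It is closed under unions and products, and its members are separable. Following Pin and Reutenauer \cite{PR}, we check by induction that the profinite closure $\widehat R\subset\Gamma$ of a rational set $R$ belongs to $\mathcal C$. Finite sets and unions are clear. The closure of $R_1R_2$ is $\widehat R_1\widehat R_2$, because the latter set is separable. The closure of the submonoid generated by $R$ is a subgroup containing $\widehat R$. It therefore equals $\langle\widehat R\rangle$, which is finitely generated and so separable.

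By Theorem \ref{T:Main} and Lemma \ref{L:Basic}, $\widehat R$ is Zariski closed for some faithful integral representation. So it contains the Zariski closure of $R$. The reverse inclusion, and the last statement, follow because Zariski closed sets are separable.
\end{proof}

\section{Final Remarks}\label{S:Final}

The representation has to depend on the subgroups. In the free group $\langle a,b\rangle$, the subgroups $\langle a^{2^i}\rangle$ form an infinite descending chain, so no representation makes all of them Zariski closed.

The dimension also has to grow with $k$, even if the factors come from a fixed pair of cyclic subgroups. Suppose that $S=(\langle a\rangle\langle b\rangle)^k$ is Zariski closed for a complex representation $\rho$ of dimension $n$. Choose $m\ge1$ so that the closures $U$ and $V$ of $\rho(\langle a^m\rangle)$ and $\rho(\langle b^m\rangle)$ are connected. The closures of the sets $(UV)^j$ are irreducible and increasing, and they stabilize by $j=n^2$. If $k\ge n^2$, the closure of $\rho(S)$ would contain the image of $(a^mb^m)^{k+1}\notin S$. Hence $n>\sqrt k$. The dimensions produced by our proofs are far larger, and we make no claim that the exponent in Corollary \ref{C:Effective} is sharp.

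There remain classes of groups in which products are known to be separable \cite{MM,Sh} and for which we have not proved the Zariski refinement. Here are two of them.

\begin{ques}
Does the conclusion of Theorem \ref{T:Main} hold for products of relatively quasiconvex subgroups in every cubulated group that is hyperbolic relative to virtually abelian subgroups? Does it hold for products of finitely generated subgroups in balanced graphs of free groups with cyclic edge groups?
\end{ques}

For the first question, Proposition \ref{P:RelHyp} gives a positive answer whenever hypothesis (c) holds in a suitable finite index subgroup. That hypothesis is used only to construct the walls $\omega_\chi$.

\end{document}
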